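\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dTV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\DR}{\mathcal{D}_R}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{Cut-off phenomenon for the underdamped Langevin dynamics,\\ uniformly in the number of particles}
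\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we study how $N$ particles driven by the underdamped Langevin dynamics reach stationarity when the temperature $\epsilon$ is low but does not depend on $N$. The force is local and Lipschitz. It need not be a gradient or monotone, and the friction $\gamma$ is arbitrary. We assume that the zero-noise dynamics is exponentially stable. We first show that, below a temperature threshold independent of $N$, the mixing window in total variation is $O(\log(2+\epsilon\log N))$. We then locate the mixing time. For translation-invariant forces, it is $\log(N/\epsilon)/(2\eta)$ in the worst case, where $\eta$ is the slowest linear decay rate. When the linearized force is symmetric and all its modes are underdamped, it is $\gamma^{-1}\log(|x|^2/\epsilon)$ from every bounded configuration $x$ above the thermal energy, whatever the force. Both formulas hold up to a relative error that vanishes with $\epsilon$, uniformly in $N$, and a correction of the size of the window. In particular, cut-off occurs in the thermodynamic limit at fixed temperature. The main obstacle is that the stationary measure is then unknown and far from Gaussian, while the dynamics is degenerate and not contractive.
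\end{abstract}

\section{Introduction}

\subsection{Underdamped Langevin dynamics}

Consider $N$ particles of unit mass in $\R^d$, with positions $q_t\in\R^{dN}$ and momenta $p_t\in\R^{dN}$. In contact with a heat bath, they follow the underdamped Langevin dynamics
\begin{equation}\label{eq:uld}
\begin{cases}
\dd q_t=p_t\,\dd t\,,\\
\dd p_t=-F(q_t)\,\dd t-\gamma p_t\,\dd t+\sqrt{2\epsilon}\,\dd B_t\,.
\end{cases}
\end{equation}
Here $\gamma>0$ is the friction, $\epsilon>0$ is proportional to the temperature, and $B$ is a standard Brownian motion in $\R^{dN}$. Molecular simulation estimates stationary averages by running \eqref{eq:uld}, so one needs to know how long it must be run \cite{LRS10}. In driven systems the force $F$ is not a gradient, and there is then no formula for the stationary measure.

\subsection{Thermalization of large systems}

Lee, Ramil and Seo \cite{LRS} answered this question for fixed $N$ as $\epsilon\to0$. They gave a criterion on $F$ for the zero-noise dynamics to be globally exponentially stable. Under this criterion they proved that the distance to stationarity falls from $1$ to $0$ within a bounded window, around a time proportional to $\log(1/\epsilon)$. Their proof approximates both the process and its stationary measure by Gaussian laws in total variation.

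The computations that motivate the question take place in another regime, where $N$ is very large and the temperature is low but fixed. There the Gaussian approximation is false. For instance, for $N$ independent copies of an anharmonic oscillator, the stationary measure is a product of $N$ non-Gaussian factors. Its distance to the Gaussian approximation therefore tends to $1$.

We prove that the abrupt convergence nevertheless survives. For local Lipschitz forces, stability of the zero-noise dynamics controls the mixing window at all temperatures below a threshold that does not depend on $N$. For two large classes of forces we also determine the mixing time, in which $\log(1/\epsilon)$ becomes $\log(N/\epsilon)$.

\subsection{Cut-off phenomenon}

\begin{defn}[Total variation distance]
For probability measures $\pi_1,\pi_2$ on a Euclidean space, we set $\dTV(\pi_1,\pi_2)=\sup_f|\pi_1(f)-\pi_2(f)|$, where $f$ ranges over smooth compactly supported functions with values in $[0,1]$. Measurable $f$ give the same value. A random vector may be written in place of its law.
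\end{defn}

\begin{defn}[Cut-off phenomenon]
Consider a sequence of ergodic Markov processes. For each of them, let $t(\theta)$ be the first time at which the distance to stationarity is at most $\theta$. The sequence exhibits \emph{cut-off with window $w$} if $w=o(t(1/2))$ and, for every $\theta\in(0,1/2)$,
\[
t(\theta)-t(1-\theta)=O(w)\,.
\]
\end{defn}

We refer to \cite{LP} for an introduction. For systems with local interactions, the basic results are those of Lubetzky and Sly \cite{LS1,LS2} on the Glauber dynamics of spin systems. That dynamics is reversible for a Gibbs measure, and the proofs use its log-Sobolev inequality.

\subsection{Cut-off phenomenon for Langevin dynamics}

In fixed dimension, cut-off for small noise was proved by Barrera and Jara \cite{BJ} for the overdamped dynamics with a strongly monotone force. The underdamped case is \cite{LRS}, which is the work closest to ours. In high dimension, Salez \cite{Sal} proved cut-off for the overdamped dynamics in any convex potential, provided the mixing time is much larger than the relaxation time. Pedrotti and Salez \cite{PS1} gave a second proof by transport inequalities, and criteria that weaken the curvature hypothesis appear in \cite{Ped,PS2}. To our knowledge, none of these results applies to \eqref{eq:uld} with a non-gradient, non-monotone force at fixed temperature. Three difficulties arise.

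The first is the absence of contraction. Even in a convex potential, two solutions driven by the same noise may separate when the friction is low \cite{Mon1}. Our assumptions give linear stability only near the origin, and at fixed temperature some particles of a large system are always far from it. In Section~\ref{sec5} we show that the derivative of the stochastic flow decays \emph{on average}, at almost the linear rate and uniformly in $N$. The proof weights each site by the size of the configuration around it. Using a Lyapunov function to pay for transient expansion is an idea of Hairer and Mattingly \cite{HM}; see also \cite{Mon2} for contraction without global dissipativity. Here one weight is needed for every site, and the weights are combined with the finite speed of propagation familiar from \cite{MPPT}.

The second difficulty is that the stationary measure is unknown and the noise is degenerate, so the usual entropy computations are not available. In Section~\ref{sec6} we show instead that the noise received before time $t$ has little influence on any bounded observable at time $t+s$. Two laws that overlap give nearly the same mean to a function of small variance. This principle underlies \cite{Sal,PS1}, and here it bounds the window.

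The third difficulty is the lower bound on the mixing time. A memory of size $e^{-\eta t}$ must be followed up to times of order $\log N$, although the nonlinearity produces an error of fixed size in each unit of time. Neither monotonicity nor a spectral theorem is available to rule out cancellations. In Section~\ref{sec7} we show that the nonlinear part of an observable decays faster than its slowest linear part, and we deduce an invariant cone. The mechanism is that of one-particle subspaces \cite{KM} and of spectral stability for transfer operators \cite{KL}. The lower bound then follows from a distinguishing statistic, as in Wilson's method \cite{Wil}.

\section{Model and Main Results}

\subsection{Local forces and stability}

The particles are labelled by the $N$ sites of a finite connected graph $\Lambda$, whose graph distance is written $|i-j|$. A configuration is $x=(x_i)_{i\in\Lambda}$ with $x_i=(q_i,p_i)\in\R^{2d}$.

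\begin{notation}
\begin{enumerate}
\item We write $|x|$ for the Euclidean norm and $|x|_\infty=\max_i|x_i|$. For a matrix $M$, we denote by $|M|$ its operator norm, by $M_{ij}$ its blocks and by $M^\dagger$ its transpose. The $L^m$-norm of a random variable is $\|\cdot\|_m$.
\item The drift of \eqref{eq:uld} is $b(x)=(p,-F(q)-\gamma p)$, and $A=\mathrm Db(0)$.
\item The solution of \eqref{eq:uld} started at $x$ is $X_t(x)$, and $P_tf(x)=\E f(X_t(x))$. The solution for $\epsilon=0$ is $\varphi_t(x)$.
\end{enumerate}
\end{notation}

\begin{assumption}[Locality]\label{ass:loc}
There are constants $K,D\ge1$ such that every ball of radius $r$ in $\Lambda$ has at most $K(1+r)^D$ sites. The force $F$ is $\mathcal C^2$ and $F(0)=0$. Each $F_i$ depends only on the $q_j$ with $|i-j|\le1$, and $|\partial_jF_i|,\,|\partial_j\partial_lF_i|\le K$.
\end{assumption}

\begin{assumption}[Stability]\label{ass:stab}
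There are constants $\eta\ge\lambda>0$ such that, for all $x$ and $t\ge0$,
\[
|\varphi_t(x)|\le Ke^{-\lambda t}|x|\qquad\text{and}\qquad|e^{tA}|\le K(1+t)^{2d}e^{-\eta t}\,.
\]
\end{assumption}

\begin{rem}\label{rem:ass}
We comment on the two assumptions.
\begin{enumerate}
\item \emph{Range of the interaction.} Any finite range is covered, by adding edges. The force may vary from site to site, so boundaries, defects and disorder are allowed.
\item \emph{Role of $\eta$.} The second inequality in Assumption~\ref{ass:stab} is no restriction, since the first implies it with $\eta=\lambda$. It records the true linear decay rate.
\item \emph{A sufficient condition.} Suppose that $F=\nabla U+\ell$, with $U\ge0$ and $\ell$ smooth, and that for some $\alpha>0$ and $\gamma_0\in(0,\gamma)$,
\begin{equation}\label{eq:LRS}
\langle F(q),q\rangle\ge\alpha\big(|q|^2+U(q)\big)+|\ell(q)|^2/\gamma_0^2\qquad\text{for all }q\,.
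\end{equation}
This is the criterion of \cite{LRS}. It is shown in \cite[Section 4]{LRS} to imply $|\varphi_t(x)|^2\le C(|x|^2+U(q))e^{-ct}$, where $C,c>0$ depend only on $\alpha,\gamma_0,\gamma$. Under Assumption~\ref{ass:loc}, \eqref{eq:LRS} also gives $U(q)\le C'|q|^2$ with $C'$ independent of $N$. Hence Assumption~\ref{ass:stab} holds uniformly in $N$. This covers every local gradient force with $U\ge0$, $U(0)=0$ and $\langle\nabla U(q),q\rangle\ge\alpha|q|^2$, convex or not, at every friction.
\item \emph{An example.} Take $d=1$ and, on $(\Z/n\Z)^D$ with discrete Laplacian $\Delta$,
\[
F_i(q)=m(q_i+2\sin q_i)-(\Delta q)_i+a(1-\cos q_{i+e_1})\,.
\]
This force is not monotone, and it is not a gradient if $a\ne0$. Let $\ell$ be the last term. Since $s(s+2\sin s)\ge s^2/2$ and $|1-\cos s|\le|s|$, condition \eqref{eq:LRS} holds as soon as $m/2>|a|+a^2/\gamma^2$.
\end{enumerate}
\end{rem}

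\begin{notation}\label{not:const}
From now on Assumptions~\ref{ass:loc} and \ref{ass:stab} are in force. We fix $R\ge1$ and an arbitrary precision $\delta\in(0,\lambda/48]$, and we set
\[
\DR=\{x:|x|_\infty\le R\}\,,\qquad\mm=2+\epsilon\log N\,,\qquad\eta_\delta=\eta-\delta\,.
\]
The constants $C,\nu$ and $\epsilon_0\le1$ depend only on $d,D,K,\gamma,\lambda,\eta,R,\delta$. Any further dependence is shown by a subscript. \emph{No constant depends on $N$, $\Lambda$ or $\epsilon$.} From line to line, $C$ may increase and $\epsilon_0$ may decrease.
\end{notation}

\subsection{Thermalization of the underdamped Langevin dynamics}

\subsubsection*{Stationary measure}

\begin{prop}\label{prop:stat}
For $\epsilon\le\epsilon_0$, the process \eqref{eq:uld} has a unique stationary probability measure $\mu$, and $\dTV(X_t(x),\mu)\to0$ as $t\to\infty$ for every $x$.
\end{prop}

We write
\[
\dd_x(t)=\dTV(X_t(x),\mu)\,,\qquad\dd_R(t)=\sup_{x\in\DR}\dd_x(t)\,.
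\]
Both functions are non-increasing. The mixing times are $t_x(\theta)=\inf\{t:\dd_x(t)\le\theta\}$ and $\tmix(\theta)=\inf\{t:\dd_R(t)\le\theta\}$.

\subsubsection*{Mixing window}

Our first main result needs no assumption other than locality and stability.

\begin{thm}\label{thm:window}
For all $\epsilon\le\epsilon_0$, $x\in\DR$ and $s,t\ge0$,
\begin{align}
\big(1-\dd_x(t)\big)\,\dd_x(t+s)^2&\le C\,\mm^{\nu}\,e^{-2\eta_\delta s}\,,\label{eq:window}\\
\dd_x(t)&\le C\,\mm^{\nu/2}\Big(\frac{|x|}{\sqrt\epsilon}+\sqrt N\Big)e^{-\eta_\delta t}\,.\label{eq:upper}
\end{align}
Consequently, for $\theta\in(0,1/2)$,
\begin{equation}\label{eq:width}
t_x(\theta)-t_x(1-\theta)\le C\log(\mm/\theta)\qquad\text{and}\qquad\tmix(\theta)-\tmix(1-\theta)\le C\log(\mm/\theta)\,.
\end{equation}
\end{thm}

Thus the window is bounded as long as $N\le e^{1/\epsilon}$, and it is never larger than order $\log\log N$.

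\subsubsection*{Mixing time}

We locate the mixing time in two settings. In the first, the graph and the nonlinearity are arbitrary, and the answer does not depend on the force.

\begin{thm}[Underdamped modes]\label{thm:under}
Suppose that $\mathrm DF(0)$ is symmetric, with all eigenvalues at least $\gamma^2/4$, and take $\eta=\gamma/2$. There is a constant $C_0\ge1$ such that, for all $\epsilon\le\epsilon_0$, all $x\in\DR$ with $|x|^2\ge C_0\epsilon N$, and all $\theta\in(0,1)$,
\[
\frac{\log(|x|^2/\epsilon)}{\gamma+4\delta}-C_\theta\ \le\ t_x(\theta)\ \le\ \frac{\log(|x|^2/\epsilon)}{\gamma-2\delta}+C_\theta\log\mm\,.
\]
\end{thm}

In the second setting, the linearization and the friction are arbitrary and the force is translation invariant. Let $\Lambda=(\Z/n\Z)^D$, with $i,j$ adjacent when $i-j\in\{-1,0,1\}^D$, and let
\begin{equation}\label{eq:ti}
F_i(q)=\mathsf f\big((q_{i+j})_{j\in\{-1,0,1\}^D}\big)
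\end{equation}
for a fixed function $\mathsf f$. Put $M(k)=\sum_je^{\ii k\cdot j}\partial_j\mathsf f(0)$ and
\begin{equation}\label{eq:eta}
\eta=\min\big\{-\mathrm{Re}\,\zeta\ :\ \zeta^2+\gamma\zeta+m=0,\ m\in\mathrm{Sp}(M(k)),\ k\in[0,2\pi]^D\big\}\,.
\end{equation}
In this setting the constants may also depend on $\mathsf f$.

\begin{thm}[Translation-invariant forces]\label{thm:ti}
Suppose that the force \eqref{eq:ti} satisfies Assumptions~\ref{ass:loc} and \ref{ass:stab} with the same $K,\lambda$ for all $n\ge3$, and take $\eta$ as in \eqref{eq:eta}. There is $n_0$ such that, for all $n\ge n_0$, $\epsilon\le\epsilon_0$ and $\theta\in(0,1)$,
\[
\frac{\log(N/\epsilon)}{2\eta+4\delta}-C_\theta\ \le\ \tmix(\theta)\ \le\ \frac{\log(N/\epsilon)}{2\eta-2\delta}+C_\theta\log\mm\,.
\]
\end{thm}

Lemma~\ref{lem:eta} shows that these two choices of $\eta$ are allowed in Assumption~\ref{ass:stab}.

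\subsubsection*{Cut-off phenomenon}

\begin{cor}\label{cor:cutoff}
Consider a sequence of systems that share the constants of Notation~\ref{not:const}, at temperatures $\epsilon\le\epsilon_0$. The temperature may be kept fixed.
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:under}, if $|x|^2/\epsilon\to\infty$, then the process started at $x$ exhibits cut-off with window $\log\mm$. If moreover $|x|^2/(\epsilon N)\to\infty$, then $t_x(\theta)\sim\gamma^{-1}\log(|x|^2/\epsilon)$.
\item In the setting of Theorem~\ref{thm:ti}, if $n\to\infty$, then the worst-case distance $\dd_R$ exhibits cut-off with window $\log\mm$. If moreover $\epsilon\to0$, at any speed, then $\tmix(\theta)\sim\log(N/\epsilon)/(2\eta)$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\log\mm\le\log(2+\log N)$, and $N\le|x|^2/\epsilon$ in case (1). So $\log\mm$ is negligible against the lower bounds of Theorems~\ref{thm:under} and \ref{thm:ti}, and \eqref{eq:width} gives the cut-off. Under the additional hypotheses $\epsilon\to0$; in case (1) this is because $|x|^2\le R^2N$. The two theorems then apply eventually for every $\delta$.
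\end{proof}

\begin{rem}
We point out what is not proved here. At fixed $\epsilon$, we determine $\tmix/\log N$ only up to an error that vanishes with $\epsilon$, and we do not show that it converges. We do not obtain a cut-off profile, and we do not know whether the window $\log\mm$ can be made bounded. Finally, we require Lipschitz forces, whereas \cite{LRS} allows faster growth for fixed $N$.
\end{rem}

\section{Linear Models}\label{sec3}

\subsection{Elementary lemmata}

By Assumption~\ref{ass:loc}, $\sum_je^{-a|i-j|}\le C_a$ for every $a>0$. By the Schur test, the matrix $(e^{-a|i-j|})_{i,j}$ therefore has norm at most $C_a$ on $\ell^2(\Lambda)$. We use both facts repeatedly.

Call a block matrix $M$ \emph{local} if $M_{ij}=0$ for $|i-j|>1$ and $|M_{ij}|\le1+K+\gamma$. The matrices $\mathrm Db(x)$ and their averages are local. Set $v=e\,2^DK(1+K+\gamma)$. A local matrix satisfies $|M|\le v$. Moreover, for every $i$ and $a\in[-1,1]$,
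\begin{equation}\label{eq:weighted}
\max_je^{a|i-j|}|(My)_j|\le v\max_je^{a|i-j|}|y_j|\,.
\end{equation}
Let $J(t,x)=\mathrm D_xX_t(x)$. It solves $\dot J=\mathrm Db(X_t)J$, with $J(0,x)$ the identity.

\begin{lem}\label{lem:speed}
For all $i,j,x$ and $t\ge0$, we have $|J_{ji}(t,x)|\le e^{vt-|i-j|}$. The same bound holds for $\mathrm D\varphi_t(x)$ and for $e^{tA}$. Moreover, $|x|\le e^{vt}|\varphi_t(x)|$.
\end{lem}

\begin{proof}
Each of the three matrices solves a linear equation with a local coefficient. Apply Gronwall's lemma with \eqref{eq:weighted} and $a=1$. The last claim follows from $|b(x)|\le v|x|$.
\end{proof}

We fix for the rest of the article
\begin{equation}\label{eq:param}
\nu=\Big\lceil\frac{4(v+2\eta)}{\lambda}\Big\rceil\,,\qquad\sigma=\frac{\delta}{8(v+\eta)}\,,\qquad\kappa=\frac{\sigma}{4(\nu+1)}\,.
\end{equation}
Note that $\sigma\le1/8$ and $\kappa(\nu+1)=\sigma/4$.

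\begin{lem}\label{lem:linear}
For all $i$ and $t\ge0$, we have $\sum_je^{\sigma|i-j|}|(e^{tA})_{ji}|\le C(1+t)^{D+2d}e^{-(\eta-\delta/2)t}$.
\end{lem}

\begin{proof}
Let $r=4(v+\eta)t$, so that $\sigma r=\delta t/2$. By Assumption~\ref{ass:stab}, the terms with $|i-j|\le r$ sum to at most $K^2(1+r)^D(1+t)^{2d}e^{\sigma r-\eta t}$. By Lemma~\ref{lem:speed}, the others sum to at most $Ce^{vt-r/2}\le Ce^{-\eta t}$.
\end{proof}

\subsection{The linear decay rate}

For the force \eqref{eq:ti}, define
\[
\widehat A(k)=\begin{pmatrix}0&I_d\\-M(k)&-\gamma I_d\end{pmatrix}.
\]
For $k\in\frac{2\pi}n\Z^D$, the matrices $A$ and $A^\dagger$ act on plane waves $(e^{\ii k\cdot j}\xi)_j$, $\xi\in\C^{2d}$, by multiplying $\xi$ by $\widehat A(k)$ and by its conjugate transpose $\widehat A(k)^*$, respectively.

\begin{lem}\label{lem:eta}
In the settings of Theorems~\ref{thm:under} and \ref{thm:ti}, the stated values of $\eta$ satisfy Assumption~\ref{ass:stab}, after $K$ is enlarged independently of $N$. In the setting of Theorem~\ref{thm:under} we also have
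\begin{equation}\label{eq:back}
|e^{-tA}|\le C(1+t)e^{\gamma t/2}\qquad\text{for }t\ge0\,.
\end{equation}
\end{lem}

\begin{proof}
In the first setting, diagonalize $\mathrm DF(0)$ in an orthonormal basis. Then $A$ splits into bounded $2\times2$ blocks $A'$ with eigenvalues $-\gamma/2\pm\ii\omega$, where $\omega$ is real. For all $t\in\R$,
\[
e^{tA'}=e^{-\gamma t/2}\Big(\cos(\omega t)\,I_2+\frac{\sin(\omega t)}{\omega}\big(A'+\tfrac\gamma2I_2\big)\Big)\,,
\]
where the quotient equals $t$ if $\omega=0$. This gives both bounds.

In the second setting, the eigenvalues of $\widehat A(k)$ are the numbers $\zeta$ in \eqref{eq:eta}. A unitary triangularization gives $|e^{t\widehat A(k)}|\le C(1+t)^{2d}e^{-\eta t}$ uniformly in $k$, and Plancherel's identity gives the same bound for $e^{tA}$.

It remains to check that $\eta\ge\lambda$. Since $|e^{tA}|\le Ke^{-\lambda t}$, all eigenvalues of $A$ have real part at most $-\lambda$. This suffices in the first setting. In the second, we also use that the sets $\frac{2\pi}n\Z^D$ become dense as $n\to\infty$.
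\end{proof}

\section{Local Stability and Moment Estimates}\label{sec4}

A single Lyapunov function for the whole system would be of order $N$ and would say nothing about a given site. We use instead the family of norms
\[
\rho_i(x)=\max_je^{-\kappa|i-j|}|x_j|\,,\qquad i\in\Lambda\,.
\]
They satisfy
\begin{equation}\label{eq:rho}
|x_i|\le\rho_i(x)\le|x|_\infty\qquad\text{and}\qquad\rho_j(x)\le e^{\kappa|i-j|}\rho_i(x)\,.
\end{equation}

\subsection{Local stability of the zero-noise dynamics}

\begin{lem}\label{lem:locstab}
For all $i,x$ and $t\ge0$, we have $\rho_i(\varphi_t(x))\le Ce^{-\lambda t/2}\rho_i(x)$.
\end{lem}

\begin{proof}
Fix $j$ and let $r=2(v+\lambda)t$. By \eqref{eq:param}, $\kappa r\le\lambda t/4$. Let $x'$ agree with $x$ on the ball of radius $r$ around $j$ and vanish elsewhere. Assumption~\ref{ass:stab} gives
\[
|\varphi_t(x')_j|\le Ke^{-\lambda t}|x'|\le C(1+r)^{D/2}e^{\kappa r-\lambda t}\rho_j(x)\le Ce^{-\lambda t/2}\rho_j(x)\,.
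\]
Integrating the bound of Lemma~\ref{lem:speed} along the segment from $x'$ to $x$, we get
\[
|\varphi_t(x)_j-\varphi_t(x')_j|\le\sum_{l:\,|j-l|>r}e^{vt-(1-\kappa)|j-l|}\rho_j(x)\le Ce^{vt-r/2}\rho_j(x)=Ce^{-\lambda t}\rho_j(x)\,.
\]
Hence $|\varphi_t(x)_j|\le Ce^{-\lambda t/2}\rho_j(x)$. Multiply by $e^{-\kappa|i-j|}$ and use \eqref{eq:rho}.
\end{proof}

\subsection{Moment estimates}

\begin{lem}\label{lem:mom}
For all $m\ge1$, $t\ge0$, $i$ and $x$,
\begin{align}
\|\rho_i(X_t(x)-\varphi_t(x))\|_m&\le C_{m,t}\sqrt\epsilon\,,\label{eq:mom0}\\
\|\rho_i(X_t(x))\|_m&\le Ce^{-\lambda t/4}\rho_i(x)+C_m\sqrt\epsilon\,,\label{eq:mom1}\\
\big\||X_t(x)|_\infty\big\|_m&\le C|x|_\infty+C_m\sqrt{\mm}\,.\label{eq:mom2}
\end{align}
\end{lem}

\begin{proof}
The difference $y_t=X_t-\varphi_t$ satisfies $y_t=\int_0^tM_sy_s\,\dd s+\sqrt{2\epsilon}\,(0,B_t)$, where the matrices $M_s$ are local. By \eqref{eq:weighted} with $a=-\kappa$ and Gronwall's lemma,
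\begin{equation}\label{eq:noise}
\rho_i(y_t)\le\sqrt{2\epsilon}\,e^{vt}\max_je^{-\kappa|i-j|}\sup_{s\le t}|B_{s,j}|\,.
\end{equation}
Bounding the maximum by a sum proves \eqref{eq:mom0}.

By Lemma~\ref{lem:locstab}, we can fix $T_0$ such that $\rho_i(\varphi_{T_0}(x))\le e^{-\lambda T_0/4}\rho_i(x)$ for all $i$ and $x$. Let $\zeta_{j,l}=\sup_{s\le T_0}|B_{lT_0+s,j}-B_{lT_0,j}|$. Applying Lemma~\ref{lem:locstab} and \eqref{eq:noise} on successive intervals of length $T_0$, we obtain
\[
\rho_i(X_t)\le Ce^{-\lambda t/4}\rho_i(x)+C\sqrt\epsilon\sum_{0\le l\le t/T_0}e^{-\lambda(t-lT_0)/4}\max_je^{-\kappa|i-j|}\zeta_{j,l}\,.
\]
Bounding the maximum by a sum again gives \eqref{eq:mom1}. The variables $\zeta_{j,l}$ have Gaussian tails, so $\|\max_j\zeta_{j,l}\|_m\le C_m\sqrt{\log(2N)}$. Since $\epsilon\log(2N)\le\mm$, taking the maximum over $i$ gives \eqref{eq:mom2}.
\end{proof}

\section{Average Contraction of the Stochastic Flow}\label{sec5}

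Define the weights
\[
w_i(x)=(1+\rho_i(x))^\nu\,.
\]
The next proposition is the central estimate of the article. The weight on its left-hand side is what allows it to be iterated.

\begin{prop}\label{prop:jac}
For all $\epsilon\le\epsilon_0$, $t\ge0$, $i,j$ and $x$,
\[
\big\|w_j(X_t(x))\,J_{ji}(t,x)\big\|_4\le Ce^{-\eta_\delta t-\sigma|i-j|}\,w_i(x)\,.
\]
\end{prop}

\subsection{Heuristic explanation}

Follow a perturbation made at site $i$ during a long but fixed time $T$. If the configuration is small near $i$, the perturbation evolves almost linearly and shrinks by $e^{-\eta T}$. Otherwise it may grow by $e^{vT}$. In that case, however, the local size $\rho_i$ shrinks by $e^{-\lambda T/4}$, and its $\nu$-th power pays for the growth. Only sites near $i$ enter this balance, so the number of particles plays no role.

\subsection{Proof of Proposition~\ref{prop:jac}}

We first compare $J$ with the linear flow.

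\begin{lem}\label{lem:duhamel}
We have $\|J_{ji}(t,x)-(e^{tA})_{ji}\|_4\le C(1+t)e^{vt}\,(\rho_i(x)+\sqrt\epsilon)\,e^{-|i-j|/2}$.
\end{lem}

\begin{proof}
Duhamel's formula gives $J(t)-e^{tA}=\int_0^te^{(t-s)A}(\mathrm Db(X_s)-A)J(s)\,\dd s$. The block $(l,l')$ of $\mathrm Db(y)-A$ vanishes unless $|l-l'|\le1$, and its norm is at most $C\rho_l(y)$. By Lemma~\ref{lem:speed}, \eqref{eq:mom1} and \eqref{eq:rho}, the left-hand side of the claim is at most
\[
Cte^{vt}(\rho_i(x)+\sqrt\epsilon)\sum_le^{-|j-l|-(1-\kappa)|l-i|}\,.
\]
The last sum is at most $Ce^{-|i-j|/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jac}]
Let $a\in(0,1]$ be a parameter and set $W_i(x)=1+(\rho_i(x)/a)^\nu$. Note that $\rho_i\le aW_i$.

\smallskip\noindent\textbf{[Step 1]} One time step.

\noindent For $t\ge0$, Lemma~\ref{lem:speed} gives
\[
W_j(X_t)|J_{ji}(t)|\le|(e^{tA})_{ji}|+|J_{ji}(t)-(e^{tA})_{ji}|+e^{vt-|i-j|}\big(\rho_j(X_t)/a\big)^\nu\,.
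\]
By Lemma~\ref{lem:duhamel}, the $L^4$-norm of the second term is at most
\[
C(1+t)e^{vt}(a+\sqrt\epsilon)\,e^{-|i-j|/2}\,W_i(x)\,.
\]
By \eqref{eq:mom1} and \eqref{eq:rho}, the $L^4$-norm of the third term is at most
\[
Ce^{vt-|i-j|}\Big(e^{-\nu\lambda t/4+\kappa\nu|i-j|}\,W_i(x)+(\sqrt\epsilon/a)^\nu\Big)\,.
\]
Since $v-\nu\lambda/4\le-2\eta$ and $\kappa\nu\le1/2$, we conclude that
\begin{equation}\label{eq:onestep}
\|W_j(X_t(x))J_{ji}(t,x)\|_4\le Q_{ji}(t)\,W_i(x)\qquad\text{for all }x\,,
\end{equation}
where
\[
Q_{ji}(t)=|(e^{tA})_{ji}|+Ce^{-|i-j|/2}\Big[e^{-2\eta t}+(1+t)e^{vt}\big(a+\sqrt\epsilon+(\sqrt\epsilon/a)^\nu\big)\Big]\,.
\]
Here $C$ does not depend on $a$ or $t$. Using Lemma~\ref{lem:linear}, we choose first $T$ large, then $a$ small, and then $\epsilon_0$ small, so that
\begin{equation}\label{eq:Q}
\max_i\sum_je^{\sigma|i-j|}Q_{ji}(T)\le e^{-\eta_\delta T}\,.
\end{equation}
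With these choices we also have $Q_{ji}(t)\le Ce^{-|i-j|/2}$ for $t\le T$.

\smallskip\noindent\textbf{[Step 2]} Iteration.

\noindent By the chain rule, $J_{ji}(s+t,x)=\sum_lJ'_{jl}\,J_{li}(s,x)$. Here $J'$ is the Jacobian at time $t$ of the flow started at $X_s(x)$ and driven by the increments of $B$ after time $s$. Condition on the past up to time $s$ and apply \eqref{eq:onestep} to each term. This gives
\[
\|W_j(X_{s+t})J_{ji}(s+t)\|_4\le\sum_lQ_{jl}(t)\,\|W_l(X_s)J_{li}(s)\|_4\,.
\]
Let $S(s)=\sum_je^{\sigma|i-j|}\|W_j(X_s)J_{ji}(s)\|_4$, so that $S(0)=W_i(x)$. By the triangle inequality in $\Lambda$ and \eqref{eq:Q}, we have $S(s+T)\le e^{-\eta_\delta T}S(s)$. Similarly, $S(s+t)\le CS(s)$ for $t\le T$. Hence $S(t)\le Ce^{-\eta_\delta t}W_i(x)$ for all $t$. Since $a$ is now fixed, $W_i$ and $w_i$ are comparable, and the proof is complete.
\end{proof}

\section{Estimate of Total Variation Distance}\label{sec6}

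\subsection{Gradient estimates}

The degeneracy of the noise is handled by steering along a cubic polynomial, as in Guillin and Wang \cite{GW}.

\begin{lem}\label{lem:smooth}
For all $x,x'$, we have $\dTV(X_1(x),X_1(x'))\le C|x-x'|/\sqrt\epsilon$.
\end{lem}

\begin{proof}
Let $y:[0,1]\to\R^{dN}$ be the cubic polynomial with $(y(0),\dot y(0))=x'-x$ and $y(1)=\dot y(1)=0$. Write $X_t(x)=(q_t,p_t)$. The process $(q_t+y(t),p_t+\dot y(t))$ starts at $x'$ and equals $X_1(x)$ at time $1$. It solves \eqref{eq:uld} with $\dd B_t$ replaced by $\dd B_t+\psi_t\,\dd t/\sqrt{2\epsilon}$, where
\[
\psi_t=\ddot y(t)+\gamma\dot y(t)+F(q_t+y(t))-F(q_t)\,.
\]
The process $\psi$ is adapted, and $|\psi_t|\le C|x-x'|$ because $F$ is $v$-Lipschitz. By Girsanov's theorem, the relative entropy of the law of $X_1(x)$ with respect to that of $X_1(x')$ is at most $C|x-x'|^2/\epsilon$. Pinsker's inequality concludes the proof.
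\end{proof}

\begin{lem}\label{lem:grad}
Let $f$ be smooth and compactly supported, with values in $[0,1]$. For $\epsilon\le\epsilon_0$, $t\ge1$ and all $x$,
\[
|\nabla P_tf(x)|\le\frac{C}{\sqrt\epsilon}\,e^{-\eta_\delta t}\,(1+|x|_\infty)^\nu\,.
\]
\end{lem}

\begin{proof}
Let $g=P_1f$. By Lemma~\ref{lem:smooth}, $|\nabla g|\le C/\sqrt\epsilon$. We have
\[
\nabla_iP_tf(x)=\sum_j\E\big[J_{ji}(t-1,x)^\dagger\,\nabla_jg(X_{t-1})\big]\,.
\]
The Cauchy--Schwarz inequality and Proposition~\ref{prop:jac} give
\[
|\nabla_iP_tf(x)|\le Ce^{-\eta_\delta t}(1+|x|_\infty)^\nu\sum_je^{-\sigma|i-j|}\|\nabla_jg(X_{t-1})\|_2\,.
\]
Take the $\ell^2$-norm in $i$, and use the Schur test together with $\sum_j\|\nabla_jg(X_{t-1})\|_2^2\le C/\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stat}]
The process is Feller, and its laws are tight by \eqref{eq:mom2}. The Krylov--Bogoliubov argument gives a stationary measure. By Lemma~\ref{lem:grad}, $\dTV(X_t(x),X_t(y))\to0$ for all $x,y$. Integrating in $y$ shows that $X_t(x)$ converges in total variation to every stationary measure, which is therefore unique.
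\end{proof}

Letting $t\to\infty$ in \eqref{eq:mom1} and \eqref{eq:mom2} with $x=0$, we obtain from Fatou's lemma that, for $Y$ with law $\mu$,
\begin{equation}\label{eq:mumom}
\|\rho_i(Y)\|_m\le C_m\sqrt\epsilon\qquad\text{and}\qquad\big\||Y|_\infty\big\|_m\le C_m\sqrt\mm\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:window}}

We need two elementary facts. Let $g$ be $\mathcal C^2$ with bounded first and second derivatives. By Assumption~\ref{ass:loc}, $P_tg$ has the same regularity, locally uniformly in $t$. It\^o's formula for the martingale $s\mapsto P_{t-s}g(X_s)$ then gives
\begin{equation}\label{eq:var}
\Var\,g(X_t(x))=2\epsilon\int_0^t\E\big|\nabla_pP_{t-s}g(X_s(x))\big|^2\,\dd s\,.
\end{equation}

\begin{lem}\label{lem:overlap}
If a real function $g$ has variance at most $V$ under each of two probability measures $\pi_1,\pi_2$, then
\[
\big(1-\dTV(\pi_1,\pi_2)\big)\,\big(\pi_1(g)-\pi_2(g)\big)^2\le4V\,.
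\]
\end{lem}

\begin{proof}
The measure $\pi_1\wedge\pi_2$ has mass $m=1-\dTV(\pi_1,\pi_2)$, and we may assume that $m>0$. Let $\pi=(\pi_1\wedge\pi_2)/m$. For $l=1,2$ we have $\pi\le\pi_l/m$, so that $(\pi(g)-\pi_l(g))^2\le\int(g-\pi_l(g))^2\,\dd\pi\le V/m$. The triangle inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $f$ be as in Lemma~\ref{lem:grad}. By enlarging $C$, it suffices to prove \eqref{eq:window} for $s\ge1$ and \eqref{eq:upper} for $t\ge1$.

Let $g=P_sf$. By \eqref{eq:var}, Lemma~\ref{lem:grad} and \eqref{eq:mom2},
\[
\Var\,g(X_t(x))\le C\int_0^te^{-2\eta_\delta(s+t-u)}\,\E(1+|X_u(x)|_\infty)^{2\nu}\,\dd u\le C\mm^\nu e^{-2\eta_\delta s}\,.
\]
Letting $t\to\infty$ gives the same bound for the variance of $g$ under $\mu$. Since $P_tg(x)-\mu(g)=P_{t+s}f(x)-\mu(f)$, Lemma~\ref{lem:overlap} yields
\[
(1-\dd_x(t))\,\big(P_{t+s}f(x)-\mu(f)\big)^2\le C\mm^\nu e^{-2\eta_\delta s}\,.
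\]
The supremum over $f$ gives \eqref{eq:window}.

Next, let $Y$ have law $\mu$. Integrating Lemma~\ref{lem:grad} along the segment from $x$ to $Y$, we get
\[
|P_tf(x)-\mu(f)|\le\frac C{\sqrt\epsilon}\,e^{-\eta_\delta t}\,\E\big[|x-Y|\,(1+R+|Y|_\infty)^\nu\big]\,.
\]
By \eqref{eq:mumom}, $\E|Y|^2\le C\epsilon N$. The Cauchy--Schwarz inequality and \eqref{eq:mumom} then give \eqref{eq:upper}.

Finally, if $t>t_x(1-\theta)$, then $1-\dd_x(t)\ge\theta$. By \eqref{eq:window}, $\dd_x(t+s)\le\theta$ for $s=(2\eta_\delta)^{-1}\log(C\mm^\nu/\theta^3)$. If $t>\tmix(1-\theta)$, this applies to all $x\in\DR$ at once. This proves \eqref{eq:width}.
\end{proof}

\section{Proof of Theorems~\ref{thm:under} and \ref{thm:ti}}\label{sec7}

The upper bounds in both theorems follow at once from \eqref{eq:upper}. We use $\sqrt N\le|x|/\sqrt\epsilon$ in the first case, and $|x|\le R\sqrt N$ in the second. It remains to prove the lower bounds. Throughout this section, $\epsilon\le\epsilon_0$.

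\subsection{Evolution of linear observables}

Let $\Phi(x)=\sum_ic_i(0)\cdot x_i$, with coefficients $c_i(0)\in\C^{2d}$, and let $u_t=P_t\Phi$. We define
\[
c_i(t)=\nabla_iu_t(0)\,,\qquad g_i(t)=\sup_x\frac{|\nabla_iu_t(x)|}{(1+\rho_i(x))^{\nu+1}}\,,\qquad h_i(t)=\sup_{0<\rho_i(x)\le1}\frac{|\nabla_iu_t(x)-c_i(t)|}{\rho_i(x)}\,.
\]
Let $G(t)$ and $H(t)$ be the $\ell^2$-norms of $(g_i(t))_i$ and $(h_i(t))_i$. Thus $c(t)$ is the linear part of $u_t$, and $H(t)$ measures its nonlinearity. We have $|c(t)|\le G(t)$ and $G(0)=|c(0)|$. Considering separately the cases $\rho_i(y)\le1$ and $\rho_i(y)>1$, we see that
\begin{equation}\label{eq:nonlin}
|\nabla_iu_t(y)-c_i(t)|\le4\big(g_i(t)+h_i(t)\big)\,\rho_i(y)\,w_i(y)\qquad\text{for all }y\,.
\end{equation}

\begin{lem}\label{lem:four}
For all $t,T\ge0$,
\begin{align}
G(t+T)&\le Ce^{-\eta_\delta T}G(t)\,,\label{eq:G0}\\
G(t+T)&\le C|c(t)|+Ce^{-\eta_\delta T}\big(e^{-\lambda T/4}+\sqrt\epsilon\big)\big(G(t)+H(t)\big)\,,\label{eq:G1}\\
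\big|c(t+T)-e^{TA^\dagger}c(t)\big|&\le C_T\sqrt\epsilon\,\big(G(t)+H(t)\big)\,,\label{eq:c}\\
H(t)&\le C\int_0^te^{-2\eta_\delta s}\,G(t-s)\,\dd s\,.\label{eq:H}
\end{align}
\end{lem}

\begin{proof}
\textbf{[Step 1]} First derivatives.

\noindent We start from the identity
\begin{equation}\label{eq:prop}
\nabla_iu_{t+T}(x)=\sum_j\E\big[J_{ji}(T,x)^\dagger\,\nabla_ju_t(X_T(x))\big]\,.
\end{equation}
By the Cauchy--Schwarz inequality, Proposition~\ref{prop:jac}, \eqref{eq:mom1} and \eqref{eq:rho},
\begin{equation}\label{eq:gain}
\E\big[|J_{ji}(T)|\,w_j(X_T)\,\rho_j(X_T)\big]\le Ce^{-\eta_\delta T-\sigma|i-j|/2}\,w_i(x)\big(e^{-\lambda T/4}\rho_i(x)+\sqrt\epsilon\big)\,.
\end{equation}
Since $|\nabla_ju_t|\le g_j(t)(w_j+w_j\rho_j)$, Proposition~\ref{prop:jac} and \eqref{eq:gain} give
\[
g_i(t+T)\le Ce^{-\eta_\delta T}\sum_je^{-\sigma|i-j|/2}g_j(t)\,.
\]
The Schur test yields \eqref{eq:G0}.

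Now write \eqref{eq:prop} as $\nabla_iu_{t+T}(x)=\sum_j\E[J_{ji}(T,x)]^\dagger c_j(t)+\mathcal R_i(x)$. By \eqref{eq:nonlin} and \eqref{eq:gain},
\[
|\mathcal R_i(x)|\le Ce^{-\eta_\delta T}w_i(x)\big(e^{-\lambda T/4}\rho_i(x)+\sqrt\epsilon\big)\sum_je^{-\sigma|i-j|/2}\big(g_j(t)+h_j(t)\big)\,.
\]
Bounding $\E[J_{ji}]$ by Proposition~\ref{prop:jac} gives \eqref{eq:G1}. Taking instead $x=0$ and using Lemma~\ref{lem:duhamel} gives \eqref{eq:c}. In both cases we finish with the Schur test.

\smallskip\noindent\textbf{[Step 2]} Second derivatives.

\noindent For directions $\xi,\xi'$, the second variation $Z_t=\mathrm D^2_xX_t(\xi,\xi')$ solves
\[
\dot Z_t=\mathrm Db(X_t)Z_t+\mathrm D^2b(X_t)\big(J(t)\xi,J(t)\xi'\big)\,,\qquad Z_0=0\,.
\]
Since $\Phi$ is linear, $\mathrm D^2u_t(x)(\xi,\xi')=\E\,\Phi(Z_t)$. Duhamel's formula and the Markov property give
\[
\mathrm D^2u_t(x)(\xi,\xi')=\int_0^t\E\Big[\nabla u_{t-s}(X_s)\cdot\mathrm D^2b(X_s)\big(J(s)\xi,J(s)\xi'\big)\Big]\dd s\,.
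\]
Take $\xi$ supported at $i$ and $\xi'$ supported at $l$. By locality,
\[
|\nabla_l\nabla_iu_t(x)|\le C\int_0^t\sum_jg_j(t-s)\sum_{j',j''}\big\|(1+\rho_j(X_s))^{\nu+1}\big\|_2\,\|J_{j'i}(s)\|_4\,\|J_{j''l}(s)\|_4\,\dd s\,,
\]
where $j',j''$ lie within distance $1$ of $j$.

Suppose that $\rho_i(x)\le1$, so that $\rho_j(x)\le e^{\kappa|i-j|}$ for all $j$. By \eqref{eq:mom1} and Proposition~\ref{prop:jac}, the product of the three norms is at most
\[
Ce^{-2\eta_\delta s}\exp\big(\kappa(\nu+1)|i-j|+\kappa\nu|i-l|-\sigma|i-j|-\sigma|j-l|\big)\,.
\]
Recall that $\kappa(\nu+1)=\sigma/4$. After multiplication by $e^{\kappa|i-l|}$, this is at most $Ce^{-2\eta_\delta s}e^{-\sigma|i-j|/2-3\sigma|j-l|/4}$. Integrate along the segment from $0$ to $x$, use $|x_l|\le e^{\kappa|i-l|}\rho_i(x)$, and sum over $l$. We obtain
\[
h_i(t)\le C\int_0^te^{-2\eta_\delta s}\sum_je^{-\sigma|i-j|/2}g_j(t-s)\,\dd s\,.
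\]
Minkowski's inequality and the Schur test give \eqref{eq:H}.
\end{proof}

\subsection{Persistence of the slow modes}

We now choose a rate $\beta\in[\eta+\delta,\eta+2\delta]$ and a class of \emph{admissible} observables $\Phi$.
\begin{itemize}
\item In the setting of Theorem~\ref{thm:under}, we take $\beta=\eta+\delta$. Every real $c(0)$ is admissible.
\item In the setting of Theorem~\ref{thm:ti}, let $k_0$ attain the minimum in \eqref{eq:eta}. Choose $\beta$ so that no eigenvalue of $\widehat A(k_0)^*$ has real part $-\beta$. Write $\C^{2d}=E^+\oplus E^-$ for the spectral subspaces of $\widehat A(k_0)^*$ on which the real parts are larger, respectively smaller, than $-\beta$. Then $E^+\ne\{0\}$. Let $k$ be a point of $\frac{2\pi}n\Z^D$ nearest to $k_0$. The admissible coefficients are $c_j(0)=e^{\ii k\cdot j}\xi$ with $\xi\in E^+$.
\end{itemize}
In the second case, the dynamics commutes with translations, and translations fix the origin. Hence $c(t)$ is a plane wave with the same wave number $k$ for all $t$.

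\begin{prop}\label{prop:cone}
There is a constant $T>0$ with the following property. For $\epsilon\le\epsilon_0$ (and $n\ge n_0$ in the second setting), every admissible $\Phi$ and every $t\in\{0,T,2T,\dots\}$,
\[
|c(0)|\le Ce^{\beta t}|c(t)|\qquad\text{and}\qquad G(t)+H(t)\le C|c(t)|\,.
\]
\end{prop}

\begin{proof}
For a value of $T$ to be chosen, set
\[
y_m=e^{\beta mT}c(mT)\,,\qquad M_m=\max_{l\le m}|y_l|\,,\qquad\Gamma_m=\max_{l\le m}e^{\beta lT}G(lT)\,.
\]

\smallskip\noindent\textbf{[Step 1]} The linear part controls the rest.

\noindent Since $\beta-\eta_\delta\le3\delta$, \eqref{eq:G0} gives $e^{\beta s}G(s)\le Ce^{3\delta T}\Gamma_m$ for all $s\le mT$. Since $2\eta_\delta-\beta\ge\eta/2$, we deduce from \eqref{eq:H} that
\begin{equation}\label{eq:GH}
e^{\beta mT}\big(G(mT)+H(mT)\big)\le Ce^{3\delta T}\Gamma_m\,.
\end{equation}
Inserting this in \eqref{eq:G1}, we get
\[
e^{\beta(m+1)T}G((m+1)T)\le Ce^{\beta T}|y_m|+Ce^{6\delta T}\big(e^{-\lambda T/4}+\sqrt\epsilon\big)\Gamma_m\,,
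\]
where $C$ does not depend on $T$. Recall that $6\delta\le\lambda/8$. Hence the coefficient of $\Gamma_m$ is at most $1/2$ for every large $T$, provided $\epsilon$ is small in terms of $T$. As $\Gamma_0=|y_0|$, induction on $m$ gives $\Gamma_m\le C_TM_m$. By \eqref{eq:GH} and \eqref{eq:c},
\begin{equation}\label{eq:closed}
e^{\beta mT}\big(G(mT)+H(mT)\big)\le C_TM_m\qquad\text{and}\qquad\big|y_{m+1}-e^{\beta T}e^{TA^\dagger}y_m\big|\le C_T\sqrt\epsilon\,M_m\,.
\end{equation}

\smallskip\noindent\textbf{[Step 2]} An invariant cone.

\noindent In the first setting, let $E^+$ be the whole configuration space, $E^-=\{0\}$ and $\mathcal B=e^{\beta T}e^{TA^\dagger}$. In the second setting, identify a plane wave with its amplitude in $\C^{2d}$, which changes norms by the common factor $\sqrt N$, and let $\mathcal B=e^{\beta T}e^{T\widehat A(k_0)^*}$. In both cases $\mathcal B$ preserves $E^\pm$. The projections $y\mapsto y^\pm$ onto these subspaces have norm at most some $C_*\ge1$, which does not depend on $T$.

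By \eqref{eq:back} in the first setting, and by the choice of $\beta$ in the second, we can fix $T$ so large that Step 1 applies and
\[
|\mathcal By|\ge4|y|\ \text{ on }E^+\,,\qquad|\mathcal By|\le|y|/4\ \text{ on }E^-\,.
\]
Then take $\epsilon_0$ small and, in the second setting, $n_0$ large, so that $\widehat A(k)$ is close to $\widehat A(k_0)$. By \eqref{eq:closed}, we can ensure that
\[
|y_{m+1}-\mathcal By_m|\le M_m/(4C_*)\qquad\text{for all }m\,.
\]

We claim that $|y_m^-|\le|y_m^+|$ for all $m$, and that $|y_m^+|$ is non-decreasing. At $m=0$ we have $y_0^-=0$. If the claim holds up to $m$, then $M_m\le2|y_m^+|$. Each projection of $y_{m+1}-\mathcal By_m$ therefore has norm at most $|y_m^+|/2$, and
\[
|y_{m+1}^+|\ge\tfrac72|y_m^+|\,,\qquad|y_{m+1}^-|\le\tfrac34|y_m^+|\,.
\]
This proves the claim. It follows that $|c(0)|\le M_m\le2C_*|y_m|$. Together with the first inequality in \eqref{eq:closed}, this completes the proof.
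\end{proof}

\subsection{A distinguishing statistic}

\begin{lem}\label{lem:test}
There is a constant $r\in(0,1]$ with the following property. Let $t$ be a multiple of $T$, and let $\Phi$ be admissible and such that $c:=\mathrm{Re}\,c(t)$ satisfies $|c|\ge|c(t)|/2>0$. Let $x\in\DR$ and $s\ge0$. Suppose that $z=\varphi_s(x)$ is a positive multiple of $c$, with $|z|_\infty\le r$ and $|z|^2\ge C_s\epsilon N$, where $C_s$ is a large enough constant. Then
\[
1-\dd_x(s+t)\le C\epsilon\,e^{2\beta t}/|z|^2\,.
\]
\end{lem}

\begin{proof}
Let $\Psi=\mathrm{Re}\,\Phi$ and $u=P_t\Psi$. We compare the laws of $\Psi$ under $X_{s+t}(x)$ and under $\mu$.

\smallskip\noindent\textbf{[Step 1]} The means.

\noindent Integrating \eqref{eq:nonlin} along the segment from $0$ to $y$, we get
\[
|u(y)-u(0)-c\cdot y|\le4\sum_i\big(g_i(t)+h_i(t)\big)\,|y_i|\,\rho_i(y)\,w_i(y)\,.
\]
Let $z'$ be a configuration with $|z'|_\infty\le r$. Let $Y$ be a random configuration with $\|\rho_i(Y-z')\|_{4\nu}\le L\sqrt\epsilon\le r$ for all $i$. By H\"older's inequality,
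\[
\E\big[|Y_i|\rho_i(Y)w_i(Y)\big]\le\|Y_i\|_2\,\|\rho_i(Y)\|_4\,\|w_i(Y)\|_4\le Cr\big(|z'_i|+L\sqrt\epsilon\big)\,.
\]
Proposition~\ref{prop:cone} gives $G(t)+H(t)\le C|c|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mean}
|\E u(Y)-u(0)-c\cdot z'|\le C_1|c|\big(r|z'|+L\sqrt{\epsilon N}\big)\,,
\end{equation}
where $C_1\ge1$ does not depend on $r$ or $L$. Fix $r=1/(4C_1)$.

By \eqref{eq:mom0} and \eqref{eq:mumom}, there is a constant $L$, depending on $s$, such that $\|\rho_i(Y-z')\|_{4\nu}\le L\sqrt\epsilon$ in two cases: when $Y=X_s(x)$ and $z'=z$, and when $Y$ has law $\mu$ and $z'=0$. Take $C_s=(8C_1L)^2$. Then $L\sqrt\epsilon\le|z|/\sqrt N\le r$, so \eqref{eq:mean} applies in both cases. Since $c\cdot z=|c||z|$, subtracting the two estimates gives
\[
\E\Psi(X_{s+t}(x))-\mu(\Psi)=\E u(X_s(x))-\mu(u)\ge\tfrac12|c|\,|z|\,.
\]

\smallskip\noindent\textbf{[Step 2]} The variances.

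\noindent By \eqref{eq:var}, \eqref{eq:mom1} and \eqref{eq:G0}, for every $t'\ge0$,
\[
\Var\,\Psi(X_{t'}(x))\le2\epsilon\int_0^{t'}\sum_ig_i(t'-s')^2\,\E\big(1+\rho_i(X_{s'})\big)^{2\nu+2}\,\dd s'\le C\epsilon|c(0)|^2\,.
\]
By Fatou's lemma, the variance under $\mu$ obeys the same bound. Proposition~\ref{prop:cone} gives $|c(0)|\le Ce^{\beta t}|c|$, and Lemma~\ref{lem:overlap} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:under}]
By Lemma~\ref{lem:locstab}, we can fix a constant $s$ such that $z=\varphi_s(x)$ satisfies $|z|_\infty\le r$ for all $x\in\DR$. By Lemma~\ref{lem:speed}, $|z|\ge e^{-vs}|x|$. Hence $|z|^2\ge C_s\epsilon N$ if $C_0$ is large enough.

Let $t$ be a multiple of $T$. The linear map $c(0)\mapsto c(t)$ of $\R^{2dN}$ is injective by Proposition~\ref{prop:cone}, so it is onto. Choose $c(0)$ with $c(t)=z$. Lemma~\ref{lem:test} gives $1-\dd_x(s+t)\le C\epsilon e^{2\beta t}/|x|^2$. Since $\dd_x$ is non-increasing, rounding the time upwards yields
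\[
1-\dd_x(t)\le C\epsilon\,e^{2\beta t}/|x|^2\qquad\text{for all }t\ge0\,.
\]
As $2\beta\le\gamma+4\delta$, the lower bound on $t_x(\theta)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ti}]
Let $t$ be a multiple of $T$, and let $\Phi\ne0$ be admissible. By Proposition~\ref{prop:cone}, $c(t)\ne0$. Replacing $\Phi$ by $\ii\Phi$ if necessary, we may assume that $c=\mathrm{Re}\,c(t)$ satisfies $|c|\ge|c(t)|/2$. Since $c(t)$ is a plane wave,
\[
|c|_\infty\le|c(t)|/\sqrt N\le2|c|/\sqrt N\,.
\]
The configuration $x=\frac r2\sqrt N\,c/|c|$ therefore satisfies $|x|_\infty\le r\le R$ and $|x|^2=r^2N/4$. If $\epsilon_0$ is small enough, Lemma~\ref{lem:test} applies with $s=0$ and $z=x$. Since $\dd_R\ge\dd_x$ and $\dd_R$ is non-increasing, we obtain
\[
1-\dd_R(t)\le C\epsilon\,e^{2\beta t}/N\qquad\text{for all }t\ge0\,.
\]
As $2\beta\le2\eta+4\delta$, the lower bound on $\tmix(\theta)$ follows.
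\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} G. Barrera and M. Jara. Thermalisation for small random perturbations of dynamical systems. \emph{Ann. Appl. Probab.} 30 (2020), 1164--1208.

\bibitem{GW} A. Guillin and F.-Y. Wang. Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality. \emph{J. Differential Equations} 253 (2012), 20--40.

\bibitem{HM} M. Hairer and J. C. Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.} 36 (2008), 2050--2091.

\bibitem{KL} G. Keller and C. Liverani. Stability of the spectrum for transfer operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 28 (1999), 141--152.

\bibitem{KM} Yu. G. Kondratiev and R. A. Minlos. One-particle subspaces in the stochastic XY model. \emph{J. Stat. Phys.} 87 (1997), 613--642.

\bibitem{LRS} S. Lee, M. Ramil and I. Seo. Asymptotic stability and cut-off phenomenon for the underdamped Langevin dynamics. arXiv:2311.18263.

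\bibitem{LRS10} T. Leli\`evre, M. Rousset and G. Stoltz. \emph{Free Energy Computations: A Mathematical Perspective}. Imperial College Press, 2010.

\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, 2nd ed. American Mathematical Society, 2017.

\bibitem{LS1} E. Lubetzky and A. Sly. Cutoff for the Ising model on the lattice. \emph{Invent. Math.} 191 (2013), 719--755.

\bibitem{LS2} E. Lubetzky and A. Sly. Cutoff for general spin systems with arbitrary boundary conditions. \emph{Comm. Pure Appl. Math.} 67 (2014), 982--1027.

\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo. Velocity of a perturbation in infinite lattice systems. \emph{J. Stat. Phys.} 19 (1978), 499--510.

\bibitem{Mon1} P. Monmarch\'e. Almost sure contraction for diffusions on $\R^d$. Application to generalised Langevin diffusions. arXiv:2009.10828.

\bibitem{Mon2} P. Monmarch\'e. Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity. arXiv:2603.00773.

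\bibitem{Ped} F. Pedrotti. Entropy-Wasserstein regularization, defective local concentration and a cutoff criterion beyond non-negative curvature. arXiv:2601.13259.

\bibitem{PS1} F. Pedrotti and J. Salez. A transport approach to the cutoff phenomenon. arXiv:2509.08560.

\bibitem{PS2} F. Pedrotti and J. Salez. The local product condition implies cutoff. arXiv:2607.05345.

\bibitem{Sal} J. Salez. Cutoff for non-negatively curved diffusion processes. arXiv:2501.01304.

\bibitem{Wil} D. B. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.} 14 (2004), 274--325.

\end{thebibliography}

\end{document}
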